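\documentclass[1p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\begin{frontmatter}
\title{\textbf{Cyclic sieving for halved hexagons and multitriangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades showed that MacMahon's $q$-formula, evaluated at roots of unity, counts the lozenge tilings of a hexagon that are fixed by the powers of a hidden cyclic symmetry (\emph{J. Combin. Theory Ser. A 2010}). For a symmetric hexagon the formula splits into two factors, which count the tilings of two halved hexagons. Both factors were conjectured to have sieving properties of their own. We prove these conjectures: those of Hopkins, for rowmotion on staircase and shifted staircase plane partitions of every height, and that of Reiner, published by Serrano and Stump (\emph{Electron. J. Combin. 2012}), for the rotation of $k$-triangulations of a polygon. In particular, the $k$-triangulations with any prescribed rotational symmetry are counted by a product formula. Cyclic sieving for centrally symmetric multitriangulations and for standard tableaux of staircase shape follows.
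\end{abstract}

\begin{keyword}
Lozenge tilings \sep plane partitions \sep cyclic sieving \sep rowmotion \sep multitriangulations
\MSC[2020] 05A15, 05B45, 05E18
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{Intro}

Exact results on lozenge tilings begin with MacMahon's product formula \cite{Mac} for plane partitions in a box, which also counts the tilings of a centrally symmetric hexagon. (A \emph{lozenge} consists of two adjacent unit triangles of the triangular lattice, and a \emph{tiling} partitions the unit triangles of a region into lozenges.) A symmetric hexagon has two axes, and cutting along either of them gives a \emph{halved hexagon} with a product formula of its own. One half has a zigzag side and was enumerated by Proctor \cite{Proc}. The other has a free side, across which lozenges may protrude, and its tilings are the symmetric plane partitions. Halved hexagons underlie many formulas for symmetric regions with holes. For instance, Lai and Rohatgi \cite{LR} treat a hexagon with a shamrock removed anywhere on its axis by splitting it, with Ciucu's factorization theorem \cite{Ciucu}, into two regions of Proctor's kind.

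What these formulas mean is understood much less well than how to prove them (see \cite{Propp, Lai}). For the whole hexagon, the formula is known to record a hidden symmetry. Suppose that $g$ permutes a finite set and $g^h=1$. A polynomial $f(q)$ \emph{sieves} this action of $\Z/h\Z$ if, for every divisor $d$ of $h$ and every primitive $d$-th root of unity $\zeta$, the number of fixed points of $g^{h/d}$ is $f(\zeta)$. This is the \emph{cyclic sieving phenomenon} of Reiner, Stanton and White \cite{RSW}, and it determines the number of orbits of each size. Rhoades \cite{Rhoades} proved that the $q$-analog of MacMahon's formula sieves the promotion of rectangular tableaux, or equivalently the action of piecewise-linear \emph{rowmotion} on the tilings of a hexagon (see also \cite{ShenWeng}).

Does the same hold for the two halves? Hopkins \cite{HopMin, HopSym} conjectured that it does, as part of a program that relates product formulas to periodic dynamics \cite{HopSurvey}. His conjectures concern two families of posets, the minuscule posets and the root posets of coincidental type, and the two halves correspond to the shifted staircase and the staircase. They were known for height one \cite{AST, RushShi}, and Hopkins, Kim and Pfannerer \cite{HKP} treated the staircase of height two. Johnson and Liu \cite{JL} reduced the case of trapezoids to Rhoades's theorem. For the staircase of any height, Pappe, Pfannerer, Schilling and Simone \cite{PPSS} gave a sieving polynomial as a sum over all the objects, but its agreement with the product formula remained a conjecture. We settle both halves, for every height, in Theorems \ref{stairthm} and \ref{shiftthm}.

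Proctor's formula was expected to record a second symmetry, of a different order. By a theorem of Jonsson \cite{Jonsson} it also counts the \emph{$k$-triangulations} of a polygon, and Reiner conjectured that its $q$-analog sieves their rotation (see Serrano and Stump \cite{SS}, and Ceballos, Labb\'e and Stump \cite{CLS}). The case $k=1$ is one of the original examples in \cite{RSW}. For general $k$, the count for the half-turn was conjectured by Soll and Welker \cite{SW} and proved by Rubey and Stump \cite{RubeyStump}. Theorem \ref{mainthm} proves the conjecture in full.

Our method is to express each number of fixed points through an integral over a compact classical group. For rowmotion the integral is a trace on a space of invariant tensors, and here we rely on work of Lusztig, Westbury, and Fontaine and Kamnitzer. For $k$-triangulations we use a whole graded ring of invariants. Rotation permutes the monomial basis of this ring found by Jonsson and Welker \cite{JW}, and the symmetric $k$-triangulations can be read from the leading pole of the graded trace. (Graded traces of this kind go back at least to Stembridge \cite{Stem}.) For Proctor's formula the integrals then split according to residues modulo $d$, and the pieces count the tilings of smaller hexagons and halved hexagons. Similar splittings are familiar for random matrices \cite{Rains} and for classical characters \cite{AK}.

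Section \ref{Statement} states the results. Section \ref{Background} collects the theorems that we quote and proves a factorization lemma. The proofs are in Section \ref{Proofs}, whose final remark lists the cases of Hopkins's conjectures that we leave open.

\section{Precise statement of main results}\label{Statement}

We write $[a]=1-q^a$, and $\zeta$ always denotes a primitive $d$-th root of unity. Define
\begin{align}
H(a,b,c;q)&=\prod_{i=1}^{a}\prod_{j=1}^{b}\frac{[c+i+j-1]}{[i+j-1]},\\
F(n,k;q)&=\prod_{1\le i\le j\le n-1}\frac{[2k+i+j]}{[i+j]},\\
G(n,m;q)&=\prod_{1\le i\le j\le n}\frac{[m+i+j-1]}{[i+j-1]}.
\end{align}
Empty products equal $1$, and we omit the argument $q$ when $q=1$. All three products are polynomials. In particular, by Weyl's formula $F(n,k;q)$ is a power of $q$ times the character of $Sp(2n-2)$ of highest weight $(k^{n-1})$, evaluated at $(q,\dots,q^{n-1})$. They are related by
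\[H(n,n,2k;q)=F(n,k;q)\,G(n,2k;q).\]
From now on $n$, $k$ and $m$ are positive integers.

For a finite poset $\Pi$, let $\PP^m(\Pi)$ be the set of order-reversing maps $\pi:\Pi\to\{0,1,\dots,m\}$. We draw the product of two $n$-element chains as
\[Q_n=\{(i,y)\in\Z^2:\ i+y\text{ is odd},\ |y|<\min(i,2n-i)\},\]
where $(i,y)$ is covered by $(i\pm1,y+1)$. We call $i$ the \emph{column} and $y$ the \emph{rank} of $(i,y)$. The two halves of $Q_n$ are the \emph{staircase} $Z_n=\{(i,y)\in Q_n: y>0\}$ and the \emph{shifted staircase} $Y_n=\{(i,y)\in Q_n: i\le n\}$. The elements of $\PP^m(Q_n)$ are the tilings of the hexagon with sides $n,n,m,n,n,m$. Those of $\PP^m(Y_n)$ are the tilings of its half with a free side. Those of $\PP^k(Z_n)$ are the tilings of Proctor's halved hexagon, denoted by $P_{n-1,n-1,k}$ in \cite{LR}.

A \emph{chord} of a regular polygon is a side or a diagonal. A set of chords is \emph{$k$-admissible} if no $k+1$ of them cross pairwise in their interiors. A \emph{$k$-triangulation} is a maximal $k$-admissible set. We first recall the known enumerations.

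\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(MacMahon \cite{Mac}; see also \cite{Propp})} The hexagon with sides $a,b,c,a,b,c$ has
$H(a,b,c)=\det\left(\binom{a+b}{a+i-j}\right)_{1\le i,j\le c}$ tilings.
\item[(b)] \textup{(Proctor \cite{Proc})} $|\PP^k(Z_n)|=F(n,k)$.
\item[(c)] \textup{(The Bender--Knuth formula; see \cite[Section I.5]{Macdonald})} $|\PP^m(Y_n)|=G(n,m)$, and $\sum_{\lambda\subseteq(m^n)}s_\lambda(q,q^2,\dots,q^n)=G(n,m;q)$.
\item[(d)] \textup{(Jonsson \cite{Jonsson})} The $(n+2k)$-gon has $F(n,k)$ $k$-triangulations.
\end{enumerate}
\end{thm}

At the roots of unity that concern us, Proctor's polynomial is a product of smaller tiling numbers.

\begin{thm}\label{values}\leavevmode
\begin{enumerate}
\item[(a)] If $n=d\nu$ for an integer $\nu$, then
\[F(n,k;\zeta)=\prod_{i=1}^{\fl{d/2}}H\left(\nu,\nu,\fl{\tfrac{2k+2i-1}{d}}\right)\times
\begin{cases}1&\text{if $d$ is even;}\\ F\left(\nu,\fl{\frac{2k+d}{2d}}\right)&\text{if $d$ is odd.}\end{cases}\]
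\item[(b)] If $2n=dr$ and $2k=dc$ for integers $r$ and $c$ with $r$ odd, then
\[F(n,k;\zeta)=H\left(\tfrac{r-1}{2},\tfrac{r+1}{2},c\right)^{d/2}.\]
\item[(c)] If $n=d\nu+1$ and $2k+1=dc$ for integers $\nu$ and $c$, then
\[F(n,k;\zeta)=H(\nu,\nu,c)^{(d-1)/2}\,F\left(\nu+1,\tfrac{c-1}{2}\right).\]
\item[(d)] If $d$ divides $2n$ or $n+2k$, and none of (a)--(c) applies, then $F(n,k;\zeta)=0$.
\end{enumerate}
\end{thm}

The \emph{toggle} at $x\in\Pi$ is the involution of $\PP^m(\Pi)$ that changes only the value at $x$, by
\[\pi(x)\longmapsto \max\{\pi(x'):x'\text{ covers }x\}+\min\{\pi(x'):x\text{ covers }x'\}-\pi(x).\]
Here $\max\emptyset=0$ and $\min\emptyset=m$. \emph{Rowmotion}, denoted by $\Row$, toggles every element once, rank by rank from the top \cite{EP}. On $Q_n$, $Z_n$ and $Y_n$ it satisfies $\Row^{2n}=1$ \cite{GR}. The next two theorems were conjectured by Hopkins.

\begin{thm}\label{stairthm}
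If $d$ divides $2n$, then exactly $F(n,k;\zeta)$ elements of $\PP^k(Z_n)$ are fixed by $\Row^{2n/d}$.
\end{thm}

\begin{thm}\label{shiftthm}
If $d$ divides $2n$, then exactly $G(n,m;\zeta)$ elements of $\PP^m(Y_n)$ are fixed by $\Row^{2n/d}$.
\end{thm}

Our last theorem is Reiner's conjecture.

\begin{thm}\label{mainthm}
If $d$ divides $n+2k$, then exactly $F(n,k;\zeta)$ of the $k$-triangulations of the regular $(n+2k)$-gon are invariant under rotation by $2\pi/d$. In particular, such $k$-triangulations exist if and only if $d$ divides $2k$ or $2k+1$.
\end{thm}

For example, the decagon has $4719$ $2$-triangulations. Of these, $H(3,3,2)=175$ are invariant under the half-turn, and $H(1,1,1)^2=4$ under rotation by $2\pi/5$.

We give two consequences. The first is the type $B$ form of the conjecture, recorded in \cite{CLS}.

\begin{cor}\label{typeB}
The polynomial $H(n,n,k;q)$ sieves the action of $\Z/(n+k)\Z$ by rotation on the centrally symmetric $k$-triangulations of the $(2n+2k)$-gon.
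\end{cor}

For the second, let $n\ge3$ and $p=\binom n2$. The map $\partial(i_1,\dots,i_p)=(i_2,\dots,i_p,n-i_1)$ permutes the reduced words of the longest permutation $w_0\in S_n$. It corresponds to promotion of standard tableaux of shape $(n-1,\dots,2,1)$ \cite{EG}. Pon and Wang \cite{PW} raised the problem of sieving this action, and Purbhoo \cite{Purbhoo} related its fixed points to ribbon tableaux. The following product is the one predicted in \cite{HopSurvey}.

\begin{cor}\label{words}
The action of $\Z/2p\Z$ generated by $\partial$ is sieved by the polynomial
\[K(q)=\frac{[2][4]\cdots[2p]}{\prod_{1\le i\le j\le n-1}[i+j]}.\]
\end{cor}

\section{Preliminaries}\label{Background}

Consider a simply connected simple complex Lie group. Write $\dom(\lambda)$ for the dominant weight in the Weyl orbit of $\lambda$, and $2\rho^\vee$ for the sum of the positive coroots. Let $\lambda_1,\dots,\lambda_r$ be dominant weights, each minuscule or zero. A \emph{walk} of type $(\lambda_1,\dots,\lambda_r)$ is a sequence $\mu$ of dominant weights $0=\mu_0,\mu_1,\dots,\mu_r=0$ with $\dom(\mu_i-\mu_{i-1})=\lambda_i$. Its \emph{promotion} $\mu'=\Pro(\mu)$ is the walk of type $(\lambda_2,\dots,\lambda_r,\lambda_1)$ given by
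\begin{equation}\label{local}
\mu'_0=\mu'_r=0,\qquad \mu'_i=\dom(\mu'_{i-1}+\mu_{i+1}-\mu_i)\quad(0<i<r).
\end{equation}

\begin{lem}[Lusztig {\cite[28.2.9]{Lusztig}}, Westbury \cite{Westbury}]\label{rotation}
The invariants in $V(\lambda_1)\otimes\dots\otimes V(\lambda_r)$ have a basis $\{b_\mu\}$, the dual canonical basis, indexed by the walks of type $(\lambda_1,\dots,\lambda_r)$. Moving the first tensor factor to the last place sends $b_\mu$ to $(-1)^{\langle\lambda_1,2\rho^\vee\rangle}b_{\Pro(\mu)}$.
\end{lem}

See \cite{FK} for a geometric version, and \cite{PRW} for the description \eqref{local} of promotion. The dual canonical basis depends only on the Chevalley generators and the chosen highest weight vectors. Hence a Dynkin diagram automorphism, acting on the modules so as to preserve these data, permutes the vectors $b_\mu$ exactly as it permutes the walks.

We also need a classical fact about evacuation (see \cite{KB, BPS}).

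\begin{lem}\label{evac}
Let $t_1,\dots,t_{r-1}$ be the Bender--Knuth involutions on semistandard tableaux of a rectangular shape with entries at most $r$. Then $t_1(t_2t_1)\cdots(t_{r-1}\cdots t_1)$ rotates a tableau by $180^\circ$ and replaces each entry $i$ by $r+1-i$.
\end{lem}

Next let $N=n+2k$, and label the vertices of the $N$-gon by $\Z/N\Z$. A chord is \emph{long} if it joins integers $a$ and $b$ with $k<b-a<N-k$. The pairs $(a,b)$ and $(b,a+N)$ give the same chord, so each long chord has a unique representative with $0\le a+b<N$. We say that the pair $(a,b)$ lies in \emph{layer} $a+b$ and carries the \emph{letter} $b-a-k\in\{1,\dots,n-1\}$. Reading layers $0,1,\dots,N-1$ in order, a set of long chords spells a word in the simple transpositions of $S_n$. Letters in one layer have the same parity, so they commute.

\begin{lem}[Pilaud--Pocchiola \cite{PP}; see also \cite{Stump, CLS}]\label{subword}
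A set of chords is a $k$-triangulation if and only if the missing chords are all long and spell a reduced word of $w_0$. In particular, a $k$-triangulation has $\binom N2-\binom n2=k(2N-2k-1)$ chords.
\end{lem}

Let $\mathcal R$ be the ring of $Sp(2k)$-invariant polynomials in $N$ vectors $v_1,\dots,v_N\in\C^{2k}$. By the fundamental theorems of invariant theory \cite{DP}, it is generated by the symplectic products $x_{ab}=\langle v_a,v_b\rangle$ with $1\le a<b\le N$, and the relations are generated by the Pfaffians of order $2k+2$. We identify $x_{ab}$ with the chord $ab$. Jonsson and Welker showed that the sets of $k+1$ pairwise crossing chords generate an initial ideal of the ideal of relations. This gives the following basis.

\begin{lem}[Jonsson--Welker \cite{JW}]\label{basis}
The monomials in the $x_{ab}$ whose support is $k$-admissible form a basis of $\mathcal R$.
\end{lem}

Finally, let $f(z)=\sum_j f_jz^j$ be a continuous function on the unit circle with $f(z)=f(1/z)$. Put
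\begin{align*}
D_k(f)&=\det(f_{u-v})_{u,v\in\{1,\dots,k\}},\\
B_k(f)&=\det(f_{u-v}-f_{u+v})_{u,v\in\{\frac12,\frac32,\dots,k-\frac12\}},\\
C_k(f)&=\det(f_{u-v}-f_{u+v})_{u,v\in\{1,\dots,k\}}.
\end{align*}
Let $z_1^{\pm1},\dots,z_k^{\pm1}$ be the eigenvalues of an element $g$ of the compact group $USp(2k)$ or $SO(2k+1)$, omitting one eigenvalue $1$ in the second case. Weyl's integration formula gives (see \cite{BR})
\begin{equation}\label{weyl}
\int_{SO(2k+1)}\prod_{j=1}^kf(z_j)\,dg=B_k(f),\qquad \int_{USp(2k)}\prod_{j=1}^kf(z_j)\,dg=C_k(f).
\end{equation}

\begin{lem}[Factorization]\label{factor}
Let $f(z)=\varphi(z^d)$. Put $U=(\Z+\frac12)\cap[-k,k]$ in the case of $B_k(f)$, and $U=\Z\cap[-k,k]$ in the case of $C_k(f)$. Divide $U$ into residue classes $U_a$ modulo $d$. Then the determinant is a product with one factor for each unordered pair $\{U_a,U_{-a}\}$. This factor is
\begin{enumerate}
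\item[(1)] $D_c(\varphi)$, if $a\not\equiv-a$ and $U_a$ has $c$ elements;
\item[(2)] $C_c(\varphi)$, if $a\equiv0$ and $U_a$ has $c$ positive elements;
\item[(3)] $B_c(\varphi)$, if $a\equiv d/2$ and $U_a$ has $c$ positive elements.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix $T=(f_{u-v})_{u,v\in U}$ commutes with the reflection $u\mapsto-u$. Our determinant is that of $T$ on the space of odd functions on $U$. This space is the direct sum of the subspaces $\mathcal A_a=\mathcal A_{-a}$ of odd functions supported on $U_a\cup U_{-a}$, and $T$ preserves each of them. If $a\not\equiv -a$, restriction identifies $\mathcal A_a$ with the space of all functions on $U_a$, which gives (1). Otherwise, dividing the indices by $d$ gives (2) or (3).
\end{proof}

\section{Proof of the main theorems}\label{Proofs}

We often use the following fact. If $a\equiv b\pmod d$, then $[a]/[b]$ takes at $\zeta$ the value $a/b$ when $d\mid b$, and the value $1$ otherwise.

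\begin{proof}[Proof of Theorem \ref{values}]
The number of pairs $1\le i\le j\le n-1$ with $i+j=s$ is $e_s=\fl{\min(s,2n-s)/2}$ for $0\le s\le 2n$, and $e_s=0$ for other $s$. We have
\[E(x):=\sum_se_sx^s=\frac{(1-x^n)(x^2+x^3+\dots+x^n)}{1-x^2},\]
and therefore
\begin{equation}\label{twoforms}
F(n,k;q)=\prod_{s>0}\left(\frac{[2k+s]}{[s]}\right)^{e_s}=\prod_{j=0}^{k-1}R_j(q),\qquad R_j(q)=\prod_{i=2}^n\frac{[2j+n+i]}{[2j+i]}.
\end{equation}

(a) Here $R_j(\zeta)$ is the product of $(t+\nu)/t$ over the integers $t$ with $2j+2\le dt\le 2j+n$. Let $a=\fl{(2j+1)/d}$. Then $t$ runs from $a+1$ to $a+\nu$, except that it stops at $a+\nu-1$ when $d\mid 2j+1$. Hence
\begin{equation}\label{step}
R_j(\zeta)=\begin{cases}H(\nu,\nu,a+1)/H(\nu,\nu,a)&\text{if $d\nmid 2j+1$;}\\ F(\nu,l+1)/F(\nu,l)&\text{if $2j+1=d(2l+1)$.}\end{cases}
\end{equation}
The claimed formula equals $1$ at $k=0$. When $k$ goes from $j$ to $j+1$, the list of third arguments of $H$ in it loses $a$ and gains $\fl{(2j+1+2\fl{d/2})/d}$. The new argument is $a+1$ in the first case of \eqref{step} and $a$ in the second. For odd $d$, the number $\fl{(2k+d)/(2d)}$ changes only in the second case, and then from $l$ to $l+1$. Part (a) follows by induction.

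(b) The first product in \eqref{twoforms} becomes $\prod_{t=1}^{r-1}((c+t)/t)^{e_{dt}}$, where $e_{dt}=\frac d2\min(t,r-t)$. The exponent of $(c+t)/t$ in $H(\frac{r-1}2,\frac{r+1}2,c)$ is $\min(t,r-t)$.

(c) Now $c$ and $d$ are odd. The numerator and the denominator of $R_j$ each involve $d\nu$ consecutive integers, so
\[R_j(\zeta)=\prod_{t=1}^{\nu}\frac{\nu+\fl{(2j+2)/d}+t}{\fl{(2j+1)/d}+t}.\]
As $j$ runs from $0$ to $k-1$, each of the two floors takes every value in $\{0,\dots,c-1\}$ at least $(d-1)/2$ times. The upper floor takes each positive even value once more, and the lower floor takes each odd value once more. The common values contribute $H(\nu,\nu,c)^{(d-1)/2}$. By \eqref{twoforms}, the others contribute $F(\nu+1,\frac{c-1}2)$.

(d) Put $\eta_t=\sum_{s\equiv t\ (\mathrm{mod}\ d)}e_s$. The order of vanishing of $F(n,k;q)$ at $\zeta$ is
\begin{equation}\label{order}
\eta_{-2k}-\eta_0=\frac1d\sum_{\omega^d=1}E(\omega)(\omega^{2k}-1).
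\end{equation}
The terms with $\omega=\pm1$ vanish, and the others depend on $n$ only through its remainder $n_0$ modulo $d$. So we may compute \eqref{order} with $n$ replaced by $n_0$.

If $d\mid 2n$, then $n_0=d/2$ and $d\nmid 2k$. The order is $e_s$, where $s$ is the remainder of $-2k$. This $s$ is even and $0<s<2n_0$, so $e_s\ge1$.

If $d\mid n+2k$, then $-2k\equiv n_0$ and $2\le n_0\le d-1$. The order is
\[e_{n_0}-e_d=\fl{n_0/2}-\max\left(0,\fl{(2n_0-d)/2}\right).\]
This is positive unless $n_0=d-1$ and $d$ is even. That case is impossible, because $n_0\equiv-2k$.
\end{proof}

We next translate rowmotion into promotion. An \emph{$m$-path} is a sequence $0=\mu_0,\mu_1,\dots,\mu_{2n}=0$ of weakly decreasing vectors in $\Z^m$ with $\mu_i-\mu_{i-1}\in\{\pm1\}^m$. It is an \emph{$m$-fan} if all entries are nonnegative. The coordinates of an $m$-path are noncrossing lattice paths. Taking them as level lines, that is, setting
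\begin{equation}\label{level}
\pi(i,y)=\#\{l:\mu_{i,l}>y\},
\end{equation}
we identify $m$-paths with $\PP^m(Q_n)$ and $m$-fans with $\PP^m(Z_n)$.

For $0<i<2n$, let $t_i$ replace $\mu_i$ by $\dom(\mu_{i-1}+\mu_{i+1}-\mu_i)$. On the set of paths, $\dom$ sorts the entries in decreasing order. On the set of fans, it sorts their absolute values. In both cases put $\Pro=t_{2n-1}\cdots t_2t_1$, in agreement with \eqref{local}. On paths we also have the involution $\sigma$ that applies $(a_1,\dots,a_m)\mapsto(-a_m,\dots,-a_1)$ to every $\mu_i$. It commutes with each $t_i$. The following lemma is essentially contained in \cite{StrikerWilliams, EP, HopSym}.

\begin{lem}\label{conj}
On $\PP^m(Z_n)$, the map $\Row$ is conjugate to $\Pro$. Moreover, there is a bijection from $\PP^m(Q_n)$ to the set of $m$-paths that carries $\Row$ to $\Pro$ and carries the reflection $i\mapsto2n-i$ to $\sigma\Pro^n$.
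\end{lem}

\begin{proof}
We first check that $t_i$ toggles all of column $i$. Fix an element $(i,y)$ of the poset. Formula \eqref{level} gives the values $0$ and $m$ at its missing upper and lower neighbors. Put $\alpha=\max\pi(i\pm1,y+1)$ and $\beta=\min\pi(i\pm1,y-1)$. If $l\le\alpha$, then one of $\mu_{i\pm1,l}$ is at least $y+2$, so the $l$-th entry of $\mu_{i-1}+\mu_{i+1}-\mu_i$ exceeds $y$. If $l>\beta$, then one of them is at most $y-2$, so that entry is less than $y$; for fans, so is its absolute value. If $\alpha<l\le\beta$, then both equal $y$, and the entry $y\pm1$ of $\mu_i$ is replaced by $y\mp1$. The new value of $\pi(i,y)$ is therefore $\alpha+\beta-\pi(i,y)$, as required.

Suppose that a sequence of involutions is such that nonconsecutive terms commute. Then the products of all the terms, in any two orders, are conjugate within the group they generate. We apply this standard fact to the toggles of whole ranks. It shows that $\Row$ is conjugate to the map $\Gamma$ that toggles the even ranks and then the odd ranks. On $Q_n$, the conjugating map commutes with the reflection. Note that $\Gamma$ applies the $t_i$ with $i$ odd and then those with $i$ even.

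Now consider arrays $(\lambda_i^s)$, indexed by $0\le i\le2n$ and integers $s\equiv i\pmod 2$. A \emph{slice} is a sequence $(\lambda_i^{s_i})_{0\le i\le 2n}$ with $|s_i-s_{i-1}|=1$. We require that all slices be paths (or fans), and that
\[\lambda_i^{s+2}=\dom(\lambda_{i-1}^{s+1}+\lambda_{i+1}^{s+1}-\lambda_i^s)\qquad(0<i<2n).\]
Since the $t_i$ are involutions, any one slice may be prescribed freely, and it determines the array. The shift $s\mapsto s+2$ acts as $\Gamma$ on the zigzag slice $(s_i)=(0,-1,0,\dots,-1,0)$, and as $\Pro$ on the slice $s_i=i$. Thus $\Gamma$ is conjugate to $\Pro$.

The reflection of the zigzag slice extends to the map $\lambda_i^s\mapsto\lambda_{2n-i}^s$ on arrays. For a path $\mu$, the vectors $(\mu_i+(i,\dots,i))/2$ are the column lengths of the successive shapes of a semistandard tableau of shape $(m^n)$, with entries at most $2n$. The column toggles $t_i$ are the Bender--Knuth involutions \cite{KB}. The product in Lemma \ref{evac} turns the slice $s_i=i$ into the slice $s_i=4n-i$. That lemma therefore gives $\lambda_i^{4n-i}=\sigma(\lambda_{2n-i}^{2n-i})$. Applying this to all shifts of the array, we get $\lambda_{2n-i}^s=\sigma(\lambda_i^{s+2n})$, which is the last assertion.
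\end{proof}

\begin{proof}[Proof of Theorem \ref{stairthm}]
Let $S$ be the spin representation of $Spin(2k+1)$. It is minuscule, with weights $\frac12\{\pm1\}^k$. After division by $2$, the $k$-fans are exactly the walks that index the invariants of $S^{\otimes 2n}$. Put $r=2n/d$. By Lemmas \ref{rotation} and \ref{conj}, the number we want is the absolute value of the trace, on these invariants, of the cyclic shift by $r$ places.

This shift permutes the tensor factors in $r$ cycles of length $d$. So its product with $g^{\otimes2n}$ has trace $(\tr_S g^d)^r$ on $S^{\otimes2n}$. We average over $g$ in the compact form and use \eqref{weyl}. The number of fixed points is then
\[|B_k(f)|,\qquad\text{where } f(z)=(z^{d/2}+z^{-d/2})^r.\]

Suppose first that $r=2\nu$ is even. Lemma \ref{factor} applies with $\varphi(w)=(w^{1/2}+w^{-1/2})^{2\nu}$. We have $D_c(\varphi)=H(\nu,\nu,c)$ by Theorem \ref{known}(a). Also $B_c(\varphi)=F(\nu,c)$, by the case $d=1$ of the argument above and Theorem \ref{known}(b). When $k$ goes from $j$ to $j+1$, the set $U$ gains $\pm(j+\frac12)$. If $d\nmid2j+1$, then one factor $D_a(\varphi)$ becomes $D_{a+1}(\varphi)$, where $a=\fl{(2j+1)/d}$. If $2j+1=d(2l+1)$, then $B_l(\varphi)$ becomes $B_{l+1}(\varphi)$. Comparison with \eqref{step} gives $B_k(f)=F(n,k;\zeta)$.

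Suppose next that $r$ is odd, so that $d$ is even. We use the notation from the proof of Lemma \ref{factor}. No class of half-integers equals its own negative, so there are $d/2$ spaces $\mathcal A_a$, of dimensions $|U_a|$. All exponents in $f$ are congruent to $d/2$ modulo $d$. Hence $T$ maps $\mathcal A_a$ to $\mathcal A_{a+d/2}$, with matrix $(f_{u-v})_{u\in U_{a+d/2},\,v\in U_a}$.

If $d\nmid2k$, the larger classes form a nonempty proper arc in the cycle of residues. Such an arc is not invariant under translation by $d/2$. Some $\mathcal A_a$ is therefore mapped to a space of smaller dimension, and $B_k(f)=0$. If $2k=dc$, then $U_{a+d/2}=U_a\pm d/2$, and each of the $d/2$ blocks is a $c\times c$ matrix with entries $\binom{r}{(r\pm1)/2+i-j}$. So $|B_k(f)|=H(\frac{r-1}2,\frac{r+1}2,c)^{d/2}$. Both values agree with Theorem \ref{values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shiftthm}]
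Extending by symmetry identifies $\PP^m(Y_n)$ with the elements of $\PP^m(Q_n)$ fixed by the reflection, and this identification commutes with rowmotion. By Lemma \ref{conj}, we must count the $m$-paths fixed by both $\sigma\Pro^n$ and $\Pro^{2n/d}$.

\medskip
\emph{Case 1: $d$ is even.} Then $\Pro^n$ is a power of $\Pro^{2n/d}$, so we are counting the paths fixed by $\sigma$ and by $\Pro^{2n/d}$.

If $m=2k+1$, no path is fixed by $\sigma$, since its middle coordinate would always be $0$. On the other side,
\[G(n,2k+1;q)=F(n+1,k;q)\prod_{i=1}^n(1+q^i),\]
and the factor with $i=d/2$ vanishes at $\zeta$.

If $m=2k$, a path fixed by $\sigma$ is determined by its first $k$ coordinates, which form an arbitrary $k$-fan. Sorting the numbers $\pm a_1,\dots,\pm a_k$ amounts to sorting the $|a_l|$, so this bijection commutes with $\Pro$. By Theorem \ref{stairthm} the count is $F(n,k;\zeta)$. Finally,
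\[G(n,2k;q)=F(n,k;q)\prod_{i=1}^n\frac{[2k+2i-1]}{[2i-1]}.\]
The last product equals $1$ at $\zeta$, because its numerator and its denominator each run $2n/d$ times through the odd residues modulo $d$.

\medskip
\emph{Case 2: $d$ is odd.} Write $n=d\nu$. The two maps generate the same group as the single map $\sigma\Pro^\nu$. Fixed points of such single maps were counted by Hopkins \cite{HopSym}, and we give a short direct computation.

Let $\Lambda=\bigoplus_{j=0}^m\Lambda^j\C^m$, and write $\Lambda(g)$ for the action of $g\in U(m)$ on it. Let $I\subseteq\Lambda^{\otimes2n}$ be the subspace on which $U(m)$ acts by $\det^n$. It is the direct sum of the spaces of $SL_m$-invariants in $\Lambda^{j_1}\otimes\dots\otimes\Lambda^{j_{2n}}$ with $\sum j_i=nm$. We regard a step with $j$ entries $+1$ as a weight of $\Lambda^j$. Lemma \ref{rotation} then gives a basis of $I$ indexed by the $m$-paths (for $m=1$ this is clear directly). The sign in that lemma is the action, on the factor that is moved, of the operator $\varepsilon$ equal to $(-1)^{j(m-j)}=(-1)^{j(m-1)}$ on $\Lambda^j$.

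The diagram automorphism acts on $\Lambda$ by the involution $\hat\sigma$ that sends the standard basis vector indexed by a set $A$ to the one indexed by $\{m+1-i:i\notin A\}$. It commutes with $\varepsilon$, and $\hat\sigma^{\otimes 2n}$ permutes the basis of $I$ as $\sigma$ does. Let $J$ be the antidiagonal matrix with alternating entries $\pm1$, so that $J^2=(-1)^{m-1}$. Then
\[\hat\sigma\Lambda(g)\hat\sigma=\det(g)\,\Lambda(J\bar gJ^{-1}),\]
as one checks on the Chevalley generators and on scalar matrices.

Let $\Theta$ apply $\varepsilon$ to the first $\nu$ factors, move them to the end, and then apply $\hat\sigma^{\otimes2n}$. It permutes the basis of $I$ as $\sigma\Pro^\nu$ does, without signs. It moves the tensor factors in $\nu$ cycles of length $2d$, with one $\varepsilon$ in each cycle. Therefore the number of fixed paths is
\begin{align*}
\tr_I\Theta&=\int_{U(m)}\det(g)^{-n}\left(\tr_\Lambda\varepsilon\,(\hat\sigma\Lambda(g))^{2d}\right)^\nu dg\\
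&=\int_{U(m)}\det\left(1+(-1)^{m-1}(J\bar gJ^{-1}g)^d\right)^\nu dg
=\int_{U(m)}\det\left(1+(\bar gg)^d\right)^\nu dg.
\end{align*}
In the last step we replaced $g$ by $Jg$ and used that $d$ is odd. By the dual Cauchy identity,
\[\det(1+(\bar gg)^d)^\nu=\prod_{i=1}^n\det(1+\zeta^i\bar gg)=\sum_{\lambda\subseteq(m^n)}s_\lambda(\zeta,\dots,\zeta^n)\,s_{\lambda'}(\bar gg).\]
The irreducible representation $M$ with character $s_{\lambda'}$ is cut out of a tensor power of $\C^m$ by real equations. It thus has an orthonormal basis in which $M(\bar g)=\overline{M(g)}$. Schur orthogonality gives
\[\int s_{\lambda'}(\bar gg)\,dg=\sum_{a,b}\int\overline{M_{ab}(g)}\,M_{ba}(g)\,dg=1.\]
Hence $\tr_I\Theta=G(n,m;\zeta)$, by Theorem \ref{known}(c).
\end{proof}

For Theorem \ref{mainthm} we need two more lemmas. The first is known (see \cite{SW}).

\begin{lem}\label{diam}
A centrally symmetric $k$-triangulation contains exactly $k$ diameters.
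\end{lem}

\begin{proof}
Here $N$ and $n$ are even, and the diameters are the chords with letter $n/2$. The half-turn sends the chord $(a,b)$ to the chord $(b-N/2,a+N/2)$. So it preserves each layer and exchanges the letters $i$ and $n-i$. In the wiring diagram of the reduced word from Lemma \ref{subword}, wires $i$ and $n+1-i$ are therefore mirror images. A crossing has the letter $n/2$ exactly when it joins two such wires. Any two wires cross once, so $n/2$ of the $N/2$ diameters are missing.
\end{proof}

\begin{lem}\label{scaling}
Let $L$ be a positive integer, and let $\varphi(w)=|1+yw|^{-2L}$ with $0<y<1$. There are positive constants $\gamma_0,\dots,\gamma_{L-1}$, depending only on $L$, with the following property. Put $g_j=\gamma_j(1-y^2)^{2j+1-2L}$. Then as $y\to1$,
\[D_c(\varphi)\sim\prod_{j=0}^{c-1}g_j,\qquad B_c(\varphi)\sim\prod_{j=0}^{c-1}2g_{2j},\qquad C_c(\varphi)\sim\prod_{j=0}^{c-1}2g_{2j+1},\]
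whenever the subscripts of the $g$'s are less than $L$. Moreover,
\begin{equation}\label{gammaH}
\gamma_0\gamma_1\cdots\gamma_{c-1}=H(L-c,L-c,c)\qquad(c\le L).
\end{equation}
\end{lem}

\begin{proof}
Write $w=-e^{i\theta}$ with $|\theta|\le\pi$. The three determinants are Gram determinants for the measure $\varphi\,d\theta/2\pi$. The functions involved are $w^u$ in the first case and $(w^u-w^{-u})/\sqrt2$ in the other two. By unitriangular changes of basis, we may use instead
\[(1+w)^j,\qquad \frac{w^{1/2}-w^{-1/2}}{\sqrt2}(w+2+w^{-1})^j,\qquad \frac{w-w^{-1}}{\sqrt2}(w+2+w^{-1})^j\]
for $0\le j<c$. These vanish at $\theta=0$ to orders $j$, $2j$ and $2j+1$. Their leading coefficients have absolute values $1$, $\sqrt2$ and $\sqrt2$.

Now $\varphi=((1-y)^2+4y\sin^2(\theta/2))^{-L}$, which for $y\ge\frac12$ is at most a constant times $((1-y)^2+\theta^2)^{-L}$. Take two of our functions, of orders $a,b<L$. Multiply their inner product by $(1-y)^{2L-1-a-b}$ and substitute $\theta=(1-y)x$. By dominated convergence the result tends, up to the two leading coefficients, to
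\[\frac1{2\pi}\int_{-\infty}^{\infty}\frac{x^{a+b}\,dx}{(1+x^2)^L}.\]
For $j<L$, let $h_j$ be the squared norm of the monic orthogonal polynomial of degree $j$ for this weight. The weight is even, so that polynomial has the parity of $j$. The Gram determinant of the first $c$ monomials, or of the first $c$ even or odd monomials, is thus the product of the corresponding $h_j$. This proves the three asymptotic formulas, with $\gamma_j=2^{2L-2j-1}h_j$.

Finally, the Cauchy form of Selberg's integral (see \cite{FW}) states that
\begin{align*}
h_0\cdots h_{c-1}&=\frac1{c!\,(2\pi)^c}\int_{\mathbb R^c}\prod_{i<j}(x_i-x_j)^2\prod_{i}\frac{dx_i}{(1+x_i^2)^L}\\
&=2^{-c(2L-c)}\prod_{j=0}^{c-1}\frac{j!\,(2L-2c+j)!}{(L-c+j)!^2}.
\end{align*}
The last product is $H(L-c,L-c,c)$, and \eqref{gammaH} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $N=n+2k$ and $L=N/d$, and let $\mathcal N$ be the number of invariant $k$-triangulations. The substitution
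\[\rho:(v_1,\dots,v_N)\longmapsto(v_2,\dots,v_N,-v_1)\]
acts on $\mathcal R$. Since $\langle v_a,-v_1\rangle=\langle v_1,v_a\rangle$, it permutes the generators $x_{ab}$ \emph{without signs}, exactly as rotation permutes the chords. Hence it permutes the basis in Lemma \ref{basis}. Give each $x_{ab}$ degree $1$, and let $\Psi(t)=\sum_jt^j\tr(\rho^L\mid\mathcal R_j)$ for $0<t<1$. We compute the behavior of $\Psi(t)$ as $t\to1$ in two ways.

The trace counts the invariant basis monomials. Therefore
\[\Psi(t)=\sum_X\ \prod_{O\subseteq X}\frac{t^{|O|}}{1-t^{|O|}},\]
where $X$ runs over the invariant $k$-admissible sets and $O$ over the orbits of chords in $X$. Every orbit has $d$ elements, except that for even $d$ an orbit of diameters has $d/2$. A $k$-admissible set has at most $k(2N-2k-1)$ chords, with equality exactly for $k$-triangulations. It has at most $k$ diameters, because diameters cross pairwise. So the number of orbits in $X$ is at most
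\[\kappa=\begin{cases}k(2N-2k-1)/d&\text{if $d$ is odd;}\\ k(2N-2k)/d&\text{if $d$ is even.}\end{cases}\]
By Lemma \ref{diam}, equality holds if and only if $X$ is a $k$-triangulation. For even $d$, such an $X$ has $2k/d$ orbits of diameters. We conclude that
\begin{equation}\label{pole}
\lim_{t\to1}(1-t^d)^\kappa\,\Psi(t)=\begin{cases}\mathcal N&\text{if $d$ is odd;}\\ 2^{2k/d}\mathcal N&\text{if $d$ is even.}\end{cases}
\end{equation}

On the other hand, $\rho^L$ permutes the $N$ vectors in $L$ cycles of length $d$, with one change of sign in each cycle. Put $y=t^{d/2}$, and let $\varphi$ be as in Lemma \ref{scaling}. Molien's formula and \eqref{weyl} give
\[\Psi(t)=\int_{USp(2k)}\det(1+yg^d)^{-L}\,dg=C_k\left(\varphi(z^d)\right).\]
We apply Lemmas \ref{factor} and \ref{scaling}, building up $U=\Z\cap[-k,k]$ by adding $\pm u$ for $u=1,\dots,k$ in turn. Each step enlarges one block and contributes one factor $g_j$ or $2g_j$. For all three kinds of block, $j$ is the number of integers in the open interval $(-u,u)$ congruent to $u$. Thus $j=\fl{(2u-1)/d}$, which is less than $L$. It follows that $\Psi(t)$ is asymptotic to a positive constant times $(1-t^d)^{-\kappa'}$, where
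\[\kappa'=\sum_{u=1}^k\left(2L-1-2\fl{\tfrac{2u-1}d}\right).\]
Let $b_u$ be the remainder of $2u-1$ modulo $d$. Since $k(2N-2k-1)=\sum_{u=1}^k(2N-4u+1)$, we find that
\[\kappa-\kappa'=\frac2d\sum_{u=1}^k\left(\fl{d/2}-b_u\right).\]
The sequence $(b_u)$ consists of increasing runs. For even $d$ each run is $1,3,\dots,d-1$. For odd $d$ the runs are alternately $1,3,\dots,d-2$ and $0,2,\dots,d-1$. Every run has mean $\fl{d/2}$. So $\kappa-\kappa'$ is zero if a run ends at $u=k$, and positive otherwise. A run ends there exactly when $d$ divides $2k$ or $2k+1$. In all other cases \eqref{pole} gives $\mathcal N=0$, in agreement with Theorem \ref{values}(d).

It remains to treat the cases $dc=2k$ and $dc=2k+1$, where $\kappa=\kappa'$. Put $\nu=L-c$, so that $n=d\nu$ or $n=d\nu+1$, respectively. Every class $U_a$ with $a\not\equiv-a$ has $c$ elements. By \eqref{gammaH}, its block contributes $H(\nu,\nu,c)$ to the limit in \eqref{pole}.

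If $d$ is even, there are $d/2-1$ such blocks. The other two blocks are $C_{\fl{c/2}}(\varphi)$ and $B_{\lceil c/2\rceil}(\varphi)$. Together they use each subscript $0,\dots,c-1$ once, so they contribute $2^cH(\nu,\nu,c)$. The factor $2^c$ cancels against the one in \eqref{pole}, and
\[\mathcal N=H(\nu,\nu,c)^{d/2}.\]

If $d$ is odd, there are $(d-1)/2$ such blocks. The only other block is $C_l(\varphi)$ with $l=\fl{c/2}$, and $2l<L$. If $l>0$, we apply \eqref{pole} with $d=1$ to the $L$-gon. It shows that this block contributes the number of $l$-triangulations of the $L$-gon, which is $F(L-2l,l)$ by Theorem \ref{known}(d). If $l=0$, the block is empty and $F(L,0)=1$. Hence
\[\mathcal N=H(\nu,\nu,c)^{(d-1)/2}\,F(L-2l,l).\]
Here $L-2l=\nu$ if $dc=2k$, and $L-2l=\nu+1$ if $dc=2k+1$.

In every case, parts (a) and (c) of Theorem \ref{values} show that $\mathcal N=F(n,k;\zeta)$.
\end{proof}

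\begin{proof}[Proof of Corollary \ref{typeB}]
Let $e$ divide $n+k$. Every primitive $e$-th root of unity is $\zeta^2$ for some $\zeta$ of order $d=2e$. By Theorem \ref{mainthm}, we must show that $H(n,n,k;\zeta^2)=F(2n,k;\zeta)$. In the first product \eqref{twoforms} for $F(2n,k;q)$, the factors with even $s$ multiply to $H(n,n,k;q^2)$. The factors with odd $s$ are finite and nonzero at $\zeta$. They equal $1$ if $e\mid k$. If $e\nmid k$, then $F(2n,k;\zeta)=0$, so both sides vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{words}]
We use the numbers $e_s$ and $\eta_t$ from the proof of Theorem \ref{values}. For any $d$, let $d'=d/\gcd(d,2)$. As $F(n,k;q)$ is a polynomial for all $k$, \eqref{order} shows that $\eta_0\le\eta_t$ for all even $t$. Hence $\eta_0\le p/d'$. The numerator of $K$ vanishes at $\zeta$ to order $\fl{p/d'}$, so $K$ is a polynomial.

Now let $d\mid 2p$. If $d$ is even, then $\eta_0<p/d'$, because $e_3>0$. So $K(\zeta)=0$. There are no fixed words either, since $\partial^p$ replaces every letter $i$ by $n-i$.

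Let $d$ be odd, put $\ell=p/d$, and let $W$ be the number of words fixed by $\partial^{2\ell}$. These are the reduced words of the form $u\bar uu\cdots\bar uu$, where $u$ has length $\ell$ and the bar replaces $i$ by $n-i$. Choose $k$ with $N=n+2k=dL$. On pairs $(a,b)$, consider the maps $(a,b)\mapsto(b,a+N)$ and $(a,b)\mapsto(a+L,b+L)$. They generate a cyclic group, and one of its generators raises the layer by $L$ and applies the bar. By Lemma \ref{subword}, the invariant $k$-triangulations thus correspond to the occurrences of the $W$ words $u$ as subwords of the first $L$ layers. Each letter occurs in every second layer. Letting $k\to\infty$ and using Theorem \ref{mainthm}, we get
\[F(n,k;\zeta)=W\,\frac{(k/d)^\ell}{\ell!}+O(k^{\ell-1}).\]
If $\eta_0<\ell$, then $F(n,k;\zeta)=O(k^{\eta_0})$ by \eqref{twoforms}, so $W=0=K(\zeta)$. If $\eta_0=\ell$, then every $\eta_t$ equals $\ell$, and \eqref{twoforms} gives $F(n,k;\zeta)\sim(2k)^\ell/\prod_{d\mid s}s^{e_s}$. Therefore
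\[W=\frac{\ell!\,(2d)^\ell}{\prod_{d\mid s}s^{e_s}}=K(\zeta).\qedhere\]
\end{proof}

\begin{rmk}
Hopkins's conjectures for minuscule posets and root posets of coincidental type contain two more infinite families besides those discussed so far: the minuscule posets of quadrics and the dihedral root posets. Both are elementary. Each is obtained from a chain of $h-1$ elements by doubling one element. A plane partition of height $m$ is then given by $h$ nonnegative gaps between consecutive levels and the difference $u$ of the two doubled entries, where the gaps and $|u|$ add up to $m$. Rowmotion rotates the gaps and negates $u$. So the fixed points of $\Row^j$, counted with weight $t^m$, have the generating function
\[\frac{1+tq^h}{\prod_{i=0}^h(1-tq^{2i})}\qquad\text{at } q=e^{\pi\sqrt{-1}\,j/h}.\]
The coefficient of $t^m$ in this series is Hopkins's polynomial, with $q^2$ renamed $q$ in the minuscule case. Together with \cite{Rhoades, JL} and Theorems \ref{stairthm} and \ref{shiftthm}, this proves both conjectures for every poset except the three of types $E_6$, $E_7$ and $H_3$. Our arguments do not cover those three posets, nor the further families proposed in \cite{HopSurvey}. We also do not know whether the halved hexagons with holes in \cite{LR} carry cyclic actions of this kind.
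\end{rmk}

\begin{thebibliography}{99}

\bibitem{AST} D. Armstrong, C. Stump, H. Thomas, A uniform bijection between nonnesting and noncrossing partitions, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{AK} A. Ayyer, N. Kumari, Factorization of classical characters twisted by roots of unity, J. Algebra 609 (2022).
\bibitem{BR} J. Baik, E. M. Rains, Algebraic aspects of increasing subsequences, Duke Math. J. 109 (2001).
\bibitem{BPS} J. Bloom, O. Pechenik, D. Saracino, Proofs and generalizations of a homomesy conjecture of Propp and Roby, Discrete Math. 339 (2016).
\bibitem{CLS} C. Ceballos, J.-P. Labb\'e, C. Stump, Subword complexes, cluster complexes, and generalized multi-associahedra, J. Algebraic Combin. 39 (2014).
\bibitem{Ciucu} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, J. Combin. Theory Ser. A 77 (1997).
\bibitem{DP} C. De Concini, C. Procesi, A characteristic free approach to invariant theory, Adv. Math. 21 (1976).
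\bibitem{EG} P. Edelman, C. Greene, Balanced tableaux, Adv. Math. 63 (1987).
\bibitem{EP} D. Einstein, J. Propp, Combinatorial, piecewise-linear, and birational homomesy for products of two chains, Algebr. Comb. 4 (2021).
\bibitem{FK} B. Fontaine, J. Kamnitzer, Cyclic sieving, rotation, and geometric representation theory, Selecta Math. 20 (2014).
\bibitem{FW} P. J. Forrester, S. O. Warnaar, The importance of the Selberg integral, Bull. Amer. Math. Soc. 45 (2008).
\bibitem{GR} D. Grinberg, T. Roby, Iterative properties of birational rowmotion II: rectangles and triangles, Electron. J. Combin. 22 (2015).
\bibitem{HopSym} S. Hopkins, Cyclic sieving for plane partitions and symmetry, SIGMA 16 (2020).
\bibitem{HopMin} S. Hopkins, Minuscule doppelg\"angers, the coincidental down-degree expectations property, and rowmotion, Exp. Math. 31 (2022).
\bibitem{HopSurvey} S. Hopkins, Order polynomial product formulas and poset dynamics, in: Open Problems in Algebraic Combinatorics, Amer. Math. Soc., 2024.
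\bibitem{HKP} S. Hopkins, J. Kim, S. Pfannerer, Cyclic sieving for staircase plane partitions via crystals and electrical networks, preprint.
\bibitem{JL} J. Johnson, R. I. Liu, Plane partitions and rowmotion on rectangular and trapezoidal posets, preprint, 2023.
\bibitem{Jonsson} J. Jonsson, Generalized triangulations and diagonal-free subsets of stack polyominoes, J. Combin. Theory Ser. A 112 (2005).
\bibitem{JW} J. Jonsson, V. Welker, A spherical initial ideal for Pfaffians, Illinois J. Math. 51 (2007).
\bibitem{KB} A. N. Kirillov, A. D. Berenstein, Groups generated by involutions, Gelfand--Tsetlin patterns, and combinatorics of Young tableaux, St. Petersburg Math. J. 7 (1996).
\bibitem{Lai} T. Lai, Problems in the enumeration of tilings, arXiv:2109.01466.
\bibitem{LR} T. Lai, R. Rohatgi, Enumeration of lozenge tilings of a hexagon with a shamrock missing on the symmetry axis, arXiv:1711.02818.
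\bibitem{Lusztig} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
\bibitem{Macdonald} I. G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford Univ. Press, 1995.
\bibitem{Mac} P. A. MacMahon, Combinatory Analysis, vol. 2, Cambridge Univ. Press, 1916.
\bibitem{PPSS} J. Pappe, S. Pfannerer, A. Schilling, M. C. Simone, Promotion and growth diagrams for fans of Dyck paths and vacillating tableaux, J. Algebra 655 (2024).
\bibitem{PRW} S. Pfannerer, M. Rubey, B. W. Westbury, Promotion on oscillating and alternating tableaux and rotation of matchings and permutations, Algebr. Comb. 3 (2020).
\bibitem{PP} V. Pilaud, M. Pocchiola, Multitriangulations, pseudotriangulations and primitive sorting networks, Discrete Comput. Geom. 48 (2012).
\bibitem{PW} S. Pon, Q. Wang, Promotion and evacuation on standard Young tableaux of rectangle and staircase shape, Electron. J. Combin. 18 (2011).
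\bibitem{Proc} R. A. Proctor, Odd symplectic groups, Invent. Math. 92 (1988).
\bibitem{Propp} J. Propp, Enumeration of matchings: problems and progress, Math. Sci. Res. Inst. Publ. 38 (1999), 255--291.
\bibitem{Purbhoo} K. Purbhoo, A marvellous embedding of the Lagrangian Grassmannian, J. Combin. Theory Ser. A 155 (2018).
\bibitem{Rains} E. M. Rains, Images of eigenvalue distributions under power maps, Probab. Theory Related Fields 125 (2003).
\bibitem{RSW} V. Reiner, D. Stanton, D. White, The cyclic sieving phenomenon, J. Combin. Theory Ser. A 108 (2004).
\bibitem{Rhoades} B. Rhoades, Cyclic sieving, promotion, and representation theory, J. Combin. Theory Ser. A 117 (2010).
\bibitem{RubeyStump} M. Rubey, C. Stump, Crossings and nestings in set partitions of classical types, Electron. J. Combin. 17 (2010).
\bibitem{RushShi} D. B. Rush, X. Shi, On orbits of order ideals of minuscule posets, J. Algebraic Combin. 37 (2013).
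\bibitem{SS} L. Serrano, C. Stump, Maximal fillings of moon polyominoes, simplicial complexes, and Schubert polynomials, Electron. J. Combin. 19 (2012).
\bibitem{ShenWeng} L. Shen, D. Weng, Cyclic sieving and cluster duality of Grassmannian, SIGMA 16 (2020).
\bibitem{SW} D. Soll, V. Welker, Type-B generalized triangulations and determinantal ideals, Discrete Math. 309 (2009).
\bibitem{Stem} J. R. Stembridge, Some permutation representations of Weyl groups associated with the cohomology of toric varieties, Adv. Math. 106 (1994).
\bibitem{StrikerWilliams} J. Striker, N. Williams, Promotion and rowmotion, European J. Combin. 33 (2012).
\bibitem{Stump} C. Stump, A new perspective on $k$-triangulations, J. Combin. Theory Ser. A 118 (2011).
\bibitem{Westbury} B. W. Westbury, Invariant tensors and the cyclic sieving phenomenon, Electron. J. Combin. 23 (2016).

\end{thebibliography}

\end{document}
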